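\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[The von Karman plate with localized damping]{Unique continuation and the global attractor for the von Karman plate equation with localized damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B41, 35B60, 74K20, 93D20}
\keywords{von Karman plate, localized damping, unique continuation, global attractor}

\begin{abstract}
We study the von Karman plate equation with a damping coefficient that may vanish on most of the plate. For real analytic loads, for generic loads and for an explicit class of rough loads, we prove that a finite energy solution at rest in the damping region is stationary. We deduce the existence of a smooth finite dimensional global attractor and, for analytic loads, the convergence of every solution to an equilibrium. The damping region may be a boundary collar or, for a hinged plate, a geometric control region. For a hinged rectangular plate it may be any set of positive measure.
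\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the long-time dynamics of the von Karman plate equation with localized damping
\begin{equation}\label{vk}
u_{tt}+\Delta^2u+\alpha(x)u_t=[v(u)+F_0,u]+h(x),\qquad (t,x)\in(0,\infty)\times\Omega .
\end{equation}
Here $\Omega\subset\R^2$ is a bounded domain,
\[
[u,w]=u_{x_1x_1}w_{x_2x_2}+u_{x_2x_2}w_{x_1x_1}-2u_{x_1x_2}w_{x_1x_2},
\]
and the Airy stress function $v(u)\in H_0^2(\Omega)$ solves $\Delta^2v(u)=-[u,u]$.

Equation \eqref{vk} is the standard model for large deflections of a thin elastic plate under a transversal load $h$ and an in-plane load $F_0$. Its nonlinearity is nonlocal. It is also critical, in the sense that it is bounded but not compact from $H^2(\Omega)$ to $L^2(\Omega)$.

When the damping is uniformly positive, the dynamics of \eqref{vk} is well understood; see \cite{CL,Kh} for attractors and \cite{Chu} for convergence to equilibria. For plates with nonlocal nonlinearities and localized damping, it is usual to assume in addition that $\alpha>0$ almost everywhere. Khanmamedov and Simsek \cite{KS} used this assumption, together with uniform positivity of $\alpha$ near infinity, to obtain a global attractor for
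\begin{equation}\label{ks}
u_{tt}+\Delta^2u+\alpha(x)u_t+\lambda u+f(\|u(t)\|_{L^p(\R^n)})|u|^{p-2}u=h(x).
\end{equation}
The assumption makes the energy a strict Lyapunov function. Without it one needs unique continuation: a solution with $\alpha u_t=0$ should be stationary (see also \cite[Remark 1.2]{AKS}). For \eqref{vk} with damping in a boundary collar, Geredeli, Lasiecka and Webster \cite{GLW} proved that a smooth finite dimensional global attractor exists \emph{provided} unique continuation holds. Their only sufficient condition for it was again $\alpha>0$ a.e., and they posed the case of other dampings as an open problem. The obstacle is that $u_t$ is coupled to $\partial_tv(u)$, which need not vanish where $u_t$ does.

For local analytic nonlinearities, unique continuation has been derived from analyticity in time by Joly and Laurent \cite{JL}, Laurent and Loyola \cite{LL} and Loyola \cite{Lo1,Lo2}, building on Hale and Raugel \cite{HR}. In particular, \cite{Lo2} treats semilinear hinged plates. As explained there, the method does not reach \eqref{vk}, because the von Karman nonlinearity gains no regularity.

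In the present paper we prove unique continuation for \eqref{vk} for all real analytic loads and for generic loads. With damping in a collar, we also prove it for every $F_0$ and every $h$ which is either zero or has a boundary arc of positive curvature in its support. The solutions have finite energy and arbitrary size. We then obtain the global attractor without assuming $\alpha>0$ a.e. For hinged plates no collar is needed. On a rectangle it suffices that $\alpha\not\equiv0$, as in the linear theory of Jaffard \cite{Ja} and Burq and Zworski \cite{BZ}.

As in \cite{HR,LL}, we express the solution through finitely many of its modes. To handle the critical nonlinearity, we keep the stress term in the linearized operator, prove observability of that operator up to finitely many modes, and apply the inverse function theorem. The Airy function is then dealt with in one of two ways: by analyticity in $x$, or by a degenerate hyperbolic equation that $u$ must satisfy near the boundary.

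Section 2 contains the assumptions and the results. In Section 3 we prove the unique continuation theorem. In Section 4 we prove asymptotic compactness and the results on long-time behavior.

\section{Statement of the problem and the main results}

Let $\Omega\subset\R^2$ be a rectangle or a bounded connected open set with $C^\infty$ boundary. We denote the boundary by $\Gamma$ and the outer normal by $\nu$. We consider \eqref{vk} with the initial condition $(u(0),u_t(0))=\varphi$ and one of the boundary conditions
\begin{equation}\label{bc}
u=\partial_\nu u=0\ \text{ on }\Gamma\ \text{ (clamped)},\qquad u=\Delta u=0\ \text{ on }\Gamma\ \text{ (hinged)}.
\end{equation}
Throughout the paper we assume that
\begin{equation}\label{data}
\alpha\in L^\infty(\Omega),\quad \alpha\ge0,\quad h\in L^2(\Omega),\quad F_0\in C^2(\Ob),
\end{equation}
and that one of the following conditions holds.
\begin{itemize}
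\item[(G1)] $\Gamma$ is smooth, the plate is clamped or hinged, and $\alpha\ge\alpha_0>0$ a.e. in a neighbourhood of $\Gamma$.
\item[(G2)] $\Gamma$ is smooth, the plate is hinged, and $\alpha\ge\alpha_0>0$ a.e. in an open set $\omega$ such that, for some $T_0$ and $c$, all finite energy solutions of $y_{tt}=\Delta y$, $y|_\Gamma=0$ satisfy
\begin{equation}\label{wave}
\int_\Omega\big(|\nabla y(0)|^2+|y_t(0)|^2\big)dx\le c\int_0^{T_0}\!\!\int_\omega|y_t|^2dxdt .
\end{equation}
\item[(G3)] $\Omega$ is a rectangle, the plate is hinged, and $\alpha>0$ on a set of positive measure.
\end{itemize}
Inequality \eqref{wave} holds under the geometric control condition of \cite{BLR}.

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and product of $L^2(\Omega)$, and $Q_T=(0,T)\times\Omega$. Let $V=H_0^2(\Omega)$ in the clamped case and $V=H^2(\Omega)\cap H_0^1(\Omega)$ in the hinged case, with the norm $\|\Delta u\|$. Let $\HH=V\times L^2(\Omega)$. We denote by $A$ the operator $\Delta^2$ with the boundary condition \eqref{bc}, so that $D(A)\subset H^4(\Omega)$. We use the notation $U=(u,u_t)$, $W=(w,w_t)$. The energy is $\Phi(U)=\frac12\|u_t\|^2+\Pi(u)$, where
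\[
\Pi(u)=\tfrac12\|\Delta u\|^2+\tfrac14\|\Delta v(u)\|^2-\tfrac12([F_0,u],u)-(h,u).
\]
The following result is known (see \cite{CL,FHLT}). It follows from semigroup theory and the estimates \eqref{airy} and \eqref{coer} below.

\begin{theorem}
For every $\varphi\in\HH$, problem \eqref{vk}, \eqref{bc} has a unique weak solution with $U\in C([0,\infty);\HH)$ and $U(0)=\varphi$. It satisfies
\begin{equation}\label{energy}
\Phi(U(t))+\int_s^t\|\sqrt\alpha\,u_t(\tau)\|^2d\tau=\Phi(U(s)),\qquad t\ge s\ge0 .
\end{equation}
For every $T$, the map $\varphi\mapsto U\in C([0,T];\HH)$ is Lipschitz on bounded sets.
\end{theorem}

Hence $S(t)\varphi=U(t)$ defines a strongly continuous semigroup in $\HH$. Let $\mathcal N$ be the set of its stationary points. The unstable manifold $\mathcal M^u(\mathcal N)$ is the union of the complete trajectories which approach $\mathcal N$ as $t\to-\infty$. The unique continuation property is the following statement.
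\begin{itemize}
\item[(UC)] If $T>0$ and a weak solution satisfies $\alpha u_t=0$ a.e. in $Q_T$, then $u_t=0$ in $Q_T$.
\end{itemize}

Our main results are as follows. Curvature is signed so that the boundary of a disc has positive curvature.

\begin{theorem}\label{T:uc}
Assume \eqref{data} and one of (G1)--(G3). Then (UC) holds in each of the following cases.
\begin{itemize}
\item[(a)] $h$ and $F_0$ are real analytic in $\Omega$.
\item[(b)] There is an open arc $\gamma\subset\Gamma$ of positive curvature such that $\alpha>0$ a.e. in a neighbourhood of $\gamma$ in $\Omega$, and either $h=0$ or $\gamma\subset\supp h$.
\item[(c)] $(h,F_0)$ belongs to a certain dense $G_\delta$ subset of $L^2(\Omega)\times C^2(\Ob)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T:attr}
Assume \eqref{data}, one of (G1)--(G3), and (UC). Then $\{S(t)\}_{t\ge0}$ has a compact global attractor $\mathcal A=\mathcal M^u(\mathcal N)$ in $\HH$. It has finite fractal dimension and is bounded in $H^4(\Omega)\times H^2(\Omega)$. Moreover:
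\begin{itemize}
\item[(i)] if $h$ and $F_0$ are real analytic in $\Omega$, then every trajectory converges in $\HH$ to a single stationary point;
\item[(ii)] if $h=F_0=0$, there is $\beta>0$ such that $\|S(t)\varphi\|_\HH\le c(R)e^{-\beta t}\|\varphi\|_\HH$ for all $t\geq 0$ and $\|\varphi\|_\HH\le R$.
\end{itemize}
\end{theorem}

For a class of plates that includes all smooth strictly convex ones, the attractor exists without any restriction on the loads.

\begin{theorem}\label{T:all}
Assume \eqref{data} and (G1). Suppose that $x\cdot\nu\ge0$ on $\Gamma$ and that $\Gamma$ contains no straight segment. Then $\{S(t)\}_{t\ge0}$ has a compact global attractor in $\HH$, which has finite fractal dimension and is bounded in $H^4(\Omega)\times H^2(\Omega)$.
\end{theorem}

\begin{remark}
If $\alpha=0$, the energy is conserved. Thus a hinged rectangular plate with analytic loads has a global attractor \emph{if and only if} $\alpha\not\equiv0$.

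Every smooth bounded domain has a boundary arc of positive curvature. So, under (G1), case (b) covers every $F_0$ whenever $h=0$ or $h\ne0$ a.e. Property (UC) does not change if the damping is replaced by $\alpha(x)g(u_t)$ with $g(0)=0$. Hence Theorem \ref{T:uc} also verifies the unique continuation hypothesis of \cite{GLW} for clamped and hinged plates with these loads.
\end{remark}

\begin{remark}
We do not know whether (UC) holds for \eqref{vk} with completely arbitrary loads. For equation \eqref{ks} with $p=2$ it does not. Let $B\subset\R^n$ be a ball, let $\psi\in C_0^\infty(B)$ with $\|\psi\|_{L^2}=1$, and let $b_0>\max\{\lambda,\|\Delta\psi\|_{L^2}^2\}$. Take a nonconstant periodic solution $b(t)$ of $b''+b^2=b_0^2$ close to $b_0$. Then $u=\Delta^2\psi-b(t)\psi$ satisfies
\[
u_{tt}+\Delta^2u+b(t)u=\Delta^4\psi-b_0^2\psi=:h .
\]
The quantity $\|u\|_{L^2}^2=\|\Delta^2\psi\|_{L^2}^2-2b\|\Delta\psi\|_{L^2}^2+b^2$ has positive derivative in $b$ near $b_0$. Therefore $b(t)=\lambda+f(\|u(t)\|_{L^2})$ for a smooth, positive, nondecreasing $f$. If $\alpha=0$ in $B$, then $u$ is a nonconstant periodic solution of \eqref{ks}. So the conclusion $\mathcal A=\mathcal M^u(\mathcal N)$ of \cite{KS} can fail when $\alpha$ vanishes on a ball.
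\end{remark}

\section{Proof of Theorem 2.2}

We will use the identity
\begin{equation}\label{div}
[u,w]=(u_{x_1}w_{x_2}+u_{x_2}w_{x_1})_{x_1x_2}-(u_{x_2}w_{x_2})_{x_1x_1}-(u_{x_1}w_{x_1})_{x_2x_2}.
\end{equation}
For $F\in H^2(\Omega)$ and $u,w\in V$ we have $([F,u],w)=-\int_\Omega(\operatorname{cof}D^2F)\nabla u\cdot\nabla w\,dx$. This is symmetric in $u$ and $w$, and equals $(F,[u,w])$ if $F\in H_0^2(\Omega)$. Let $v(u,w)\in H_0^2(\Omega)$ solve $\Delta^2v(u,w)=-[u,w]$, so that $v(u)=v(u,u)$.

We begin with some lemmas. Estimates \eqref{airy} and \eqref{coer} are essentially those of \cite{FHLT,CL}. We include short proofs because we need variants of them.

\begin{lemma}\label{L:airy}
For $u,w\in H^2(\Omega)$,
\begin{equation}\label{airy}
\|v(u,w)\|_{C^2(\Ob)}\le c\|u\|_{H^2(\Omega)}\|w\|_{H^2(\Omega)},
\end{equation}
and $v(u,\cdot):H^2(\Omega)\to C^2(\Ob)$ is compact for each fixed $u$. If $w$ is defined in $\R^2$, then
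\begin{equation}\label{airy2}
\|v(w)\|_{C^2(\Ob)}\le c\|w\|_{C^{1,1/8}(\R^2)}\|w\|_{H^2(\R^2)} .
\end{equation}
\end{lemma}

\begin{proof}
The inverse of the clamped bi-Laplacian maps $H^{-2}$ to $H^2_0$ and $L^2$ to $H^4$; for a rectangle see \cite{BR}. Extend $u,w$ to $H^2(\R^2)$ and let $u_j,w_l$, $j,l\ge0$, be their Littlewood--Paley pieces. By Bernstein's inequality and \eqref{div},
\begin{align*}
\|v(u_j,w_l)\|_{H^4}&\le c2^j\|\nabla u_j\|_{L^\infty}\|w_l\|_{H^2},\\
\|v(u_j,w_l)\|_{H^2}&\le c2^{-l}\|\nabla u_j\|_{L^\infty}\|w_l\|_{H^2}.
\end{align*}
Agmon's inequality $\|v\|^2_{C^2}\le c\|v\|_{H^2}\|v\|_{H^4}$ gives
\[
\|v(u_j,w_l)\|_{C^2(\Ob)}\le c2^{(j-l)/2}\|\nabla u_j\|_{L^\infty}\|w_l\|_{H^2}.
\]
We sum this over $j\le l$, and exchange the roles of $u$ and $w$ for $j>l$. The bound $\|\nabla u_j\|_{L^\infty}\le c\|u_j\|_{H^2}$ yields \eqref{airy}, and the bound $\|\nabla u_j\|_{L^\infty}\le c2^{-j/8}\|u\|_{C^{1,1/8}}$ yields \eqref{airy2}. For smooth $u$, the map $v(u,\cdot)$ is bounded into $H^4(\Omega)$, hence compact into $C^2(\Ob)$. The general case follows from \eqref{airy} by density.
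\end{proof}

The Arzel\`a--Ascoli theorem gives the following fact, which we use without further mention. If $W_k$ is bounded in $C([0,T];\HH)$ and $w_{ktt}+Aw_k$ is bounded in $L^2(Q_T)$, then $\{W_k\}$ is relatively compact in $C([0,T];H_0^1(\Omega)\times H^{-1}(\Omega))$.

\begin{lemma}\label{L:weak}
(i) For every $\varepsilon>0$,
\begin{equation}\label{coer}
\|u\|_{H^1(\Omega)}^2\le\varepsilon\big(\|\Delta u\|^2+\|\Delta v(u)\|^2\big)+c_\varepsilon,\qquad u\in V .
\end{equation}
The sublevel sets of $\Phi$, the orbits of bounded sets and the set $\mathcal N$ are bounded in $\HH$.

(ii) The functional $\Phi-\frac12\|\cdot\|_\HH^2$ is weakly sequentially continuous. If $\varphi_k\rightharpoonup\varphi$ in $\HH$ and $(h_k,F_{0k})\to(h,F_0)$ in $L^2(\Omega)\times C^2(\Ob)$, then the corresponding solutions satisfy $U_k(t)\rightharpoonup U(t)$ for every $t\geq0$.
\end{lemma}

\begin{proof}
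Let $u_k\rightharpoonup u$ in $V$. Then $\nabla u_k\to\nabla u$ in $L^4$, so $v(u_k)\to v(u)$ in $H^2$ by \eqref{div}. This gives the first claim of (ii). Together with \eqref{airy}, it also gives $[v(u_k),u_k]\rightharpoonup[v(u),u]$ in $L^2$.

If \eqref{coer} failed, normalizing a sequence of counterexamples in $H^1$ and passing to the limit would give $u\in V$ with $\|u\|_{H^1}=1$ and $[u,u]=0$. This contradicts Aleksandrov's inequality
\[
\sup_\Omega|u|\le\sup_\Gamma|u|+c\|[u,u]\|_{L^1(\Omega)}^{1/2}
\]
(see \cite[Lemma 9.2]{GT}), which extends to $H^2(\Omega)$ by density. The rest of (i) follows from \eqref{coer}, \eqref{energy} and the identity $\|\Delta u\|^2+\|\Delta v(u)\|^2=([F_0,u]+h,u)$ for stationary solutions.

For the second claim of (ii), the $U_k$ are uniformly bounded. We pass to the weak limit in Duhamel's formula along a subsequence and use uniqueness.
\end{proof}

The next two lemmas are needed only for the rectangle.

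\begin{lemma}\label{L:ode}
Let $\lambda\in\R$.

(i) With $c$ independent of $\lambda$, every $f\in H^2(-2,2)$ satisfies
\[
\sup_{|y|\le1}|f(y)|\le c\big(\|f\|_{L^2(-2,2)}+\|f''+\lambda f\|_{L^2(-2,2)}\big).
\]

(ii) Let $f\in H^2$, $g_0\in L^2$, $g_1\in H^1$ have compact supports in $(1,\infty)$, and let $f''+\lambda f=g_0+g_1'$. Put $|f|_\tau=\|e^{\tau y^2/2}f\|_{L^2(\R)}$. Then
\[
|f|_\tau\le\tau^{-3/2}|g_0|_\tau+2\tau^{-1/2}|g_1|_\tau,\qquad\tau\ge1 .
\]
\end{lemma}

\begin{proof}
Write $\lambda=-a^2$ with $\re a\ge0$.

(i) Take the fundamental solution $K(y)=-e^{-a|y|}/(2a)$ if $|a|\ge1$, and $K(y)=\sinh(a|y|)/(2a)$ otherwise, with $K=|y|/2$ if $a=0$. Both $K$ and $K'$ are bounded on $[-4,4]$ uniformly in $\lambda$. For $\zeta\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$, we have
\[
\zeta f=K*\big(\zeta(f''+\lambda f)-\zeta''f\big)+K'*(2\zeta'f),
\]
which gives (i).

(ii) Let $g\in H^1$ have compact support in $(1,\infty)$, let $b\in\mathbb C$, and put $G=e^{\tau y^2/2}g$. Integration by parts gives
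\[
|g'-bg|_\tau^2=\|G'-i(\im b)G\|_{L^2}^2+\|(\tau y+\re b)G\|_{L^2}^2+\tau\|G\|_{L^2}^2 .
\]
Thus $|g'-bg|_\tau\ge\tau^{1/2}|g|_\tau$ for all $b$, and $|g'-ag|_\tau\ge\tau|g|_\tau$. The functions $f_\pm=f'\pm af-g_1$ satisfy $f_\pm'\mp af_\pm=g_0\pm ag_1$. Hence
\[
|f_\pm|_\tau\le\tau^{-1/2}\big(|g_0|_\tau+|a||g_1|_\tau\big).
\]
If $|a|\ge\tau$, we conclude by $2af=f_+-f_-$. If $|a|<\tau$, we conclude by $\tau|f|_\tau\le|f'-af|_\tau=|f_-+g_1|_\tau$.
\end{proof}

Let $\T=\R^2/\Lambda$ be a flat torus. We call a unit vector $\theta$ \emph{rational} if it is parallel to a nonzero vector of $\Lambda$. For such $\theta$, write $x=s\theta+y\theta^\perp$. The lattice $\Lambda$ has a basis formed by $\ell\theta$ and a vector with $y$-coordinate $\ell'$, where $\ell,\ell'>0$. For a Borel set $Y\subset\R$, let $\|f\|_Y$ be the $L^2$ norm of $f(t,x)$ over $\{0<t<T,\ 0<s<\ell,\ y\in Y\}$. Then $\|f\|_{Y+\ell'}=\|f\|_Y$, and an interval $Y$ of length $\ell'$ gives the norm of $L^2((0,T)\times\T)$. In the next proof, the Carleman weight depends on only one space variable, as in \cite{MOR}.

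\begin{lemma}\label{L:strip}
Let $\{\phi_j\}$ be bounded in $L^\infty(0,T;L^2(\T))$ and satisfy
\[
|(i\partial_t+\Delta)\phi_j|\le M|\phi_j|+|e_j|\ \text{ a.e.},\qquad e_j\to0\ \text{ in }L^2((0,T)\times\T).
\]
If $\|\phi_j\|_Y\to0$ for a set $Y$ of positive measure, then $\phi_j\to0$ in $L^2((0,T)\times\T)$.
\end{lemma}

\begin{proof}
It suffices to prove convergence on $J\times\T$ for each compact interval $J\subset(0,T)$. Take $\chi\in C_0^\infty(0,T)$ equal to $1$ near $J$, and put $f_j=\chi\phi_j$. The Fourier transform in $(t,s)$ turns $i\partial_t+\Delta$ into $\partial_y^2+\lambda$ with real $\lambda$. By Plancherel's theorem, Lemma \ref{L:ode} therefore gives $L^2$ estimates for $i\partial_t+\Delta$.

After a translation, $y=2$ is a density point of $Y$. For $0<\delta<1$ put
\[
I_\delta=(2-\delta,2+\delta),\qquad N(\delta)=\delta^{-2}\limsup_{j\to\infty}\|f_j\|_{I_\delta}.
\]
Rescaling Lemma \ref{L:ode}(i), we get
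\[
\|f_j\|_{I_\delta\setminus Y}\le\varepsilon(\delta)\big(\|f_j\|_{I_{2\delta}}+\delta^2\|(i\partial_t+\Delta)f_j\|_{I_{2\delta}}\big),
\]
where $\varepsilon(\delta)=c(|I_\delta\setminus Y|/\delta)^{1/2}\to0$. Hence $N(\delta)\le\varepsilon(\delta)(4N(2\delta)+c)$. It follows first that $N(2^{-k})$ is bounded, and then that $N(2^{-k})\to0$.

Let $\zeta(y)$ be equal to $1$ on $[2,2+\ell']$ and supported in $(2-\delta,2+\ell'+\delta)$, with $|\zeta'|+|\zeta''|\le c\delta^{-2}$. Take a smooth $\beta(t)$ which is $0$ on $J$ and $(\ell'+3)^2/2$ on $\supp\chi'$. Then
\[
(i\partial_t+\Delta)(e^{-\tau\beta}\zeta f_j)=e^{-\tau\beta}\big(G_j+\partial_y(2\zeta'f_j)\big),
\]
where
\[
G_j=-i\tau\beta'\zeta f_j+\zeta\chi(i\partial_t+\Delta)\phi_j+i\zeta\chi'\phi_j-\zeta''f_j .
\]
The weight $\varrho=e^{\tau(y^2/2-\beta)}$ is at most $1$ on $\supp(\zeta\chi')$. So Lemma \ref{L:ode}(ii) gives
\[
\|\varrho\zeta f_j\|_\R\le c\tau^{-1/2}\|\varrho\zeta f_j\|_\R+c\tau^{-3/2}+c_\tau\big(\|e_j\|_{L^2}+\delta^{-2}\|f_j\|_{I_\delta}\big),
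\]
with constants independent of $j$ and $\delta$. For large $\tau$ we absorb the first term on the right. Since $\varrho\ge1$ for $t\in J$,
\[
\limsup_{j\to\infty}\|\phi_j\|_{L^2(J\times\T)}\le c\tau^{-3/2}+c_\tau N(\delta).
\]
We let $\delta=2^{-k}\to0$ and then $\tau\to\infty$.
\end{proof}

The following theorem on propagation of compactness is used both for unique continuation and for the attractor.

\begin{theorem}\label{T:prop}
Let $T>0$ and $F\in C([0,T];C^2(\Ob))$. Let $w_k$ be real weak solutions of
\[
w_{ktt}+Aw_k=[F,w_k]+r_k
\]
such that $W_k$ is bounded in $C([0,T];\HH)$, $W_k(t)\rightharpoonup0$ for every $t$, and $\sqrt\alpha\,w_{kt}\to0$ in $L^2(Q_T)$. Assume that
\begin{equation}\label{rk}
\|r_k(t)\|\le c\|W_k(t)\|_\HH,\qquad\|r_k\|_{L^2(Q_T)}\le c\|v(w_k)\|_{L^2(0,T;C^2(\Ob))}+o(1).
\end{equation}
Then $W_k\to0$ in $C([0,T];\HH)$.
\end{theorem}

\begin{proof}
The functions $g_k=[F,w_k]+r_k$ are bounded in $L^2(Q_T)$, so $W_k\to0$ in $C([0,T];H_0^1\times H^{-1})$. Testing the equation with $bw_k$, we get
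\begin{equation}\label{equi}
\int_{Q_T}b\,\big(w_{kt}^2-|\Delta w_k|^2\big)dxdt\to0,\qquad b\in C^\infty(\Ob).
\end{equation}
By \eqref{rk} and Gronwall's inequality, applied in both time directions,
\[
\sup_t\|W_k(t)\|_\HH\le c\|W_k\|_{L^2(0,T;\HH)}.
\]
In view of \eqref{equi} with $b=1$, it suffices to show that $w_{kt}\to0$ in $L^2(Q_T)$.

\textbf{Step 1 (Condition (G1)).} Let $\alpha\ge\alpha_0$ for $\dist(x,\Gamma)<3\delta$. By \eqref{equi}, both $w_{kt}$ and $\Delta w_k$ tend to zero in $L^2$ of $(0,T)\times\{\dist(x,\Gamma)<2\delta\}$. Take $\zeta\in C_0^\infty(\Omega)$ equal to $1$ for $\dist(x,\Gamma)\ge\delta$. By interior elliptic estimates, $w_k\to0$ in $L^2(0,T;H^2)$ near $\supp\nabla\zeta$. Hence $y_k=\zeta w_k$ satisfies, in $\R^2$,
\[
y_{ktt}+\Delta^2y_k=\zeta g_k+\tilde g_k,\qquad\tilde g_k\to0\ \text{ in }L^2(0,T;H^{-1}(\R^2)).
\]
We multiply by $x\cdot\nabla y_k$, which is justified by mollification in $x$, and obtain
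\[
\int_0^T\big(\|y_{kt}\|^2+\|\Delta y_k\|^2\big)dt=-(y_{kt},x\cdot\nabla y_k)\Big|_0^T+\int_0^T\langle\zeta g_k+\tilde g_k,x\cdot\nabla y_k\rangle dt .
\]
The right side tends to zero, because $x\cdot\nabla y_k$ is bounded in $H^1$ and tends to zero in $L^2$, uniformly in $t$.

\textbf{Step 2 (Condition (G2)).} Here $A=B^2$, where $B$ is the positive Dirichlet Laplacian. Let $f\in D(A)$ and $\sigma\ge1$. Applying \eqref{wave} and Duhamel's formula to $e^{i\sqrt\sigma t}f$, we find
\[
\sqrt\sigma\|f\|\le c\sqrt\sigma\|f\|_{L^2(\omega)}+c\|(B-\sigma)f\|.
\]
Since $\|(B-\sigma)f\|\le\sigma^{-1}\|(A-\sigma^2)f\|$, it follows that
\[
\sigma\|f\|\le c\sigma\|f\|_{L^2(\omega)}+c\sigma^{-1/2}\|(A-\sigma^2)f\| .
\]
Let $y_k=\chi w_k$ with $\chi\in C_0^\infty(0,T)$, so that $y_{ktt}+Ay_k$ is bounded in $L^2(Q_T)$. We apply the last inequality to the Fourier transform of $y_k$ in $t$, at frequencies of modulus at least $R\geq1$. This gives
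\[
\|y_{kt}\|_{L^2(Q_T)}\le R\|y_k\|_{L^2(Q_T)}+c\|y_{kt}\|_{L^2((0,T)\times\omega)}+cR^{-1/2}.
\]
Let $k\to\infty$ and then $R\to\infty$. As $\chi$ is arbitrary and $\|w_{kt}(t)\|$ is uniformly bounded, the claim follows.

\textbf{Step 3 (Condition (G3): passage to the torus).} Let $\Omega=(0,a_1)\times(0,a_2)$ and $\T=\R^2/(2a_1\mathbb Z\times2a_2\mathbb Z)$. We extend $w_k,g_k,r_k$ oddly, and $\alpha$ evenly, in each variable. The functions $\psi_k=w_{kt}+i\Delta w_k$ are bounded in $C([0,T];L^2(\T))$, tend to zero in $C([0,T];H^{-1}(\T))$, and satisfy
\begin{equation}\label{schr}
(\partial_t-i\Delta)\psi_k=g_k=\sum_{l,n=1}^2\sigma_{ln}R_{ln}\im\psi_k+r_k .
\end{equation}
Here $R_{ln}$ is the Fourier multiplier $\xi_l\xi_n/|\xi|^2$, and the $\sigma_{ln}$ are even or odd extensions of the entries of $\operatorname{cof}D^2F$. They are uniformly continuous on each of the four copies of $Q_T$. Hence they are limits of smooth functions in $L^4(\T;L^\infty(0,T))$.

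We use two known estimates for solutions of $(\partial_t-i\Delta)\psi=g$ on $\T$. The first is \cite[Proposition 2.2]{BBZ}, and the second is the Strichartz estimate of \cite{BGT}:
\begin{equation}\label{stri}
\|\psi\|_{L^4(\T;L^2(0,T))}+\|\psi\|_{L^4(0,T;W^{-1/4,4}(\T))}\le c\big(\|\psi(0)\|_{L^2(\T)}+\|g\|_{L^1(0,T;L^2(\T))}\big).
\end{equation}
Here $W^{s,4}$ is the Bessel potential space. By the second estimate, $w_k$ is bounded in $L^4(0,T;W^{7/4,4})\subset L^4(0,T;C^{1,1/4})$. By interpolation, $w_k\to0$ in $L^4(0,T;C^{1,1/8})$. Applying \eqref{airy2} to a cutoff of $w_k$ and using \eqref{rk}, we conclude that $r_k\to0$ in $L^2$.

Along a subsequence of any given subsequence, $\psi_k$ has a defect measure in the space variables \cite{Ge}. This is a finite measure $\mu\ge0$ on $\T\times\mathbb S^1$ such that
\[
\int_0^T(E\psi_k,\psi_k)_{L^2(\T)}dt\to\int e\,d\mu
\]
for every classical pseudodifferential operator $E$ of order zero on $\T$ with principal symbol $e$. We must show that $\mu=0$.

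Let $b\in C^\infty(\T)$, $q\in C^\infty(\mathbb S^1)$, and let $q(D)$ be the multiplier $q(\xi/|\xi|)$. Homogeneous multipliers are set to zero at $\xi=0$. For $K=b(x)q(D)|D|^{-1}$, integrate $\frac d{dt}(K\psi_k,\psi_k)$ over $(0,T)$. The end terms and the terms containing $g_k$ tend to zero, since $K$ has order $-1$. The remaining term involves $i(K\Delta-\Delta K)$, whose principal symbol is $2q(\theta)\,\theta\cdot\nabla b(x)$. Hence $\theta\cdot\nabla_x\mu=0$. That is, $\mu$ is invariant under $(x,\theta)\mapsto(x+s\theta,\theta)$.

By \eqref{stri}, $\int_0^T|\psi_k|^2dt$ is bounded in $L^2(\T)$. So it converges weakly in $L^2(\T)$ to the density $\rho$ of the $x$-marginal of $\mu$. The same bound extends \eqref{equi} to $b=\alpha$. Thus $\sqrt\alpha\,\psi_k\to0$ in $L^2$, and
\begin{equation}\label{rho}
\rho=0\quad\text{a.e. in }\{\alpha>0\}.
\end{equation}
If $\theta$ is not rational, the averages of a continuous function along $x+s\theta$ converge to its mean over $\T$. By invariance, the part of $\mu$ carried by these directions has an $x$-marginal with constant density. This density is zero by \eqref{rho}. There are countably many rational directions, so it remains to show that $\mu(\T\times\{\pm\theta\})=0$ for each rational $\theta$. This reduction follows the linear theory \cite{BBZ,BZ}.

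\textbf{Step 4 (Condition (G3): rational directions).} Fix a rational $\theta$, and use the coordinates $s,y$ introduced before Lemma \ref{L:strip}. The $x$-marginal of $\mu|_{\T\times\{\pm\theta\}}$ has a density which is at most $\rho$ and depends only on $y$. By \eqref{rho}, this density vanishes on a Borel set $Y\subset(0,\ell')$ of positive measure.

Choose even functions $q_j\in C^\infty(\mathbb S^1)$ supported within distance $1/j$ of $\pm\theta$, with $0\le q_j\le1$ and $q_j(\theta)=1$. Estimate \eqref{stri} holds uniformly for the images of $\psi_k$ under uniformly bounded Fourier multipliers. In particular, $\int_0^T|q_j(D)\psi_k|^2dt$ converges weakly in $L^2(\T)$ to the density of the marginal of $q_j^2\mu$. Therefore
\begin{equation}\label{lims}
\lim_{j\to\infty}\lim_{k\to\infty}\|q_j(D)\psi_k\|_Y=0,\qquad\lim_{k\to\infty}\|q_j(D)\psi_k\|_{L^2}^2\ge\mu(\T\times\{\pm\theta\}).
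\end{equation}

For fixed $j$, the commutator of $q_j(D)$ with $\sigma_{ln}$, applied to $R_{ln}\im\psi_k$, tends to zero in $L^2$. For a smooth coefficient this holds because the commutator has order $-1$. The general case follows by approximation in $L^4(\T;L^\infty(0,T))$, H\"older's inequality and \eqref{stri}. Moreover, $q_j(D)$ commutes with complex conjugation, and $(R_{ln}-\theta_l\theta_n)q_j(D)$ has norm $O(1/j)$ in $L^2$. So \eqref{schr} gives
\[
\limsup_{k\to\infty}\Big\|(\partial_t-i\Delta)q_j(D)\psi_k-\sum_{l,n}\sigma_{ln}\theta_l\theta_n\im\big(q_j(D)\psi_k\big)\Big\|_{L^2}\le\frac cj .
\]
If $k_j\to\infty$ fast enough, then $\phi_j=q_j(D)\psi_{k_j}$ satisfies the assumptions of Lemma \ref{L:strip}, and $\liminf\|\phi_j\|_{L^2}^2\ge\mu(\T\times\{\pm\theta\})$ by \eqref{lims}. Hence $\mu(\T\times\{\pm\theta\})=0$.
\end{proof}

By \eqref{airy}, the right side of \eqref{vk} is a continuous polynomial map from $V$ to $L^2(\Omega)$. The analytic implicit function theorem, applied to Duhamel's formula, shows that $\varphi\mapsto S(\cdot)\varphi\in C([0,T];\HH)$ is real analytic. Hence so is the observation map
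\[
\mathcal O_T:\HH\to L^2(Q_T),\qquad\mathcal O_T(\varphi)=\sqrt\alpha\,u_t,\quad\text{where }U(t)=S(t)\varphi .
\]
Its derivative is $\mathcal O_T'(\varphi)\xi=\sqrt\alpha\,w_t$, where
\begin{equation}\label{lin}
w_{tt}+Aw+\alpha w_t=[v(u)+F_0,w]+2[v(u,w),u],\qquad W(0)=\xi .
\end{equation}
Let $P_m$ be the orthogonal projection in $\HH$ which projects both components onto the span of the first $m$ eigenfunctions of $A$.

\begin{lemma}\label{L:obs}
For every $\varphi\in\HH$ and $T>0$, there is $m$ such that
\[
\|\xi\|_\HH\le m\big(\|\mathcal O_T'(\varphi)\xi\|_{L^2(Q_T)}+\|P_m\xi\|_\HH\big),\qquad\xi\in\HH .
\]
\end{lemma}

\begin{proof}
Otherwise there are unit vectors $\xi_m$ with $\mathcal O_T'(\varphi)\xi_m\to0$ and $P_m\xi_m\to0$. Then $\xi_m\rightharpoonup0$, so the solutions of \eqref{lin} satisfy $W_m(t)\rightharpoonup0$ for every $t$. By the compactness in Lemma \ref{L:airy} and dominated convergence,
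\[
r_m=-\alpha w_{mt}+2[v(u,w_m),u]\to0\quad\text{in }L^2(Q_T).
\]
Theorem \ref{T:prop} with $F=v(u)+F_0$ gives $\xi_m\to0$, a contradiction.
\end{proof}

\begin{lemma}\label{L:an}
Let $u$ be a weak solution with $\alpha u_t=0$ in $Q_T$.

(i) Every $t_0\in(0,T)$ is the centre of a disc $D\subset\mathbb C$ to which $u$ and $v(u)$ extend as holomorphic functions with values in $H^4(\Omega)$.

(ii) If $h$ and $F_0$ are real analytic in $\Omega$, then $u$ and $v(u)$ are real analytic in $Q_T$.

(iii) If, in addition, $u$ is stationary, then every solution $w$ of \eqref{lin} with $\alpha w_t=0$ in $Q_T$ is real analytic in $Q_T$.
\end{lemma}

\begin{proof}
(i) Put $T_1=(T-t_0)/2$ and $L=\mathcal O_{T_1}'(U(t_0))$. By Lemma \ref{L:obs}, the self-adjoint operator $L^*L+P_m$ is invertible for some $m$. It is the derivative at $U(t_0)$ of the analytic map
\[
\Psi(\varphi)=L^*\mathcal O_{T_1}(\varphi)+P_m\varphi .
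\]
So $\Psi$ has a local analytic inverse. For $t$ near $t_0$ we have $\mathcal O_{T_1}(U(t))=0$, and therefore
\begin{equation}\label{slave}
U(t)=\Psi^{-1}(P_mU(t)).
\end{equation}
By \eqref{vk}, $\frac d{dt}P_mU(t)$ is a continuous polynomial function of $U(t)\in\HH$. Thus, by \eqref{slave}, $P_mU$ solves a finite system of autonomous analytic ordinary differential equations. It follows that $P_mU$, and then $U$, is analytic near $t_0$.

Extend $u$ holomorphically to a disc $D$, with values in the complexification of $V$, and extend the bracket bilinearly. For $t\in D$ we have, with $v=v(u)$,
\begin{equation}\label{sys}
Au=-u_{tt}+[v+F_0,u]+h,\qquad\Delta^2v=-[u,u].
\end{equation}
The right side of the first equation is holomorphic with values in $L^2(\Omega)$. So $u$, and then $v$, is holomorphic with values in $H^4(\Omega)$.

(ii) For $k\ge4$, the space $H_{loc}^{k-2}(\Omega)$ is an algebra. By \eqref{sys}, interior regularity and induction, $u$ and $v$ are holomorphic with values in every $H^k_{loc}(\Omega)$. Hence they are smooth in $D\times\Omega\subset\R^4$. Write $t=t_1+it_2$ and
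\[
\mathcal L=(\partial_{t_1}^2+\partial_{t_2}^2)^2+\Delta_x^2 .
\]
Holomorphic functions are harmonic, so
\[
\mathcal Lu=-u_{t_1t_1}+[v+F_0,u]+h,\qquad\mathcal Lv=-[u,u].
\]
This is a semilinear analytic elliptic system in four variables for the real and imaginary parts of $u$ and $v$. Smooth solutions of such systems are real analytic, by Morrey's theorem \cite{Mo}.

(iii) Equation \eqref{lin} is now autonomous, and \eqref{slave} is replaced by $W(t)=(L^*L+P_m)^{-1}P_mW(t)$. As in (i), $w$ is holomorphic in $t$. By (ii), the pair $(w,v(u,w))$ solves a linear system with analytic coefficients, and the argument of (ii) applies to it.
\end{proof}

For loads that are not analytic we need two more lemmas.

\begin{lemma}\label{L:loc}
Let $D\subset\mathbb C$ be a disc, and let $Z:D\to H^4(\Omega;\mathbb C^n)$ be holomorphic and satisfy
\[
|\Delta^2Z|\le c\big(|Z_{tt}|+|D_x^2Z|\big)\quad\text{a.e. in }\Omega,\text{ for all }t\in D.
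\]
If $Z$ vanishes in $D\times\omega_0$ for a nonempty open set $\omega_0\subset\Omega$, then $Z=0$.
\end{lemma}

\begin{proof}
Let $B_r$ denote balls with a common centre $x_0$. Since $\Omega$ is connected, it suffices to show that if $Z=0$ in $D\times B_r$ and $B_{4r}\subset\Omega$, then $Z=0$ in $D\times B_{3r}$.

Put $p(x)=|x-x_0|^{-1}-(3r)^{-1}$. Then $\nabla p\ne0$ and $\Delta p>0$, which in the plane is H\"ormander's condition for the Carleman estimate \cite[Section 8.3]{Ho}
\[
\tau^{3/2}\|e^{\tau p}f\|+\tau^{1/2}\|e^{\tau p}\nabla f\|\le c\|e^{\tau p}\Delta f\| .
\]
It holds for large $\tau$ and all $f\in H^2$ supported in $B_{4r}\setminus B_r$. For such $f\in H^4$, we apply it to $\Delta f$, $\nabla f$ and $f$, and get
\[
\tau^3\|e^{\tau p}f\|+\tau\|e^{\tau p}D^2f\|\le c\|e^{\tau p}\Delta^2f\| .
\]
Take $f=\zeta Z(t)$, where $\zeta\in C_0^\infty(B_{4r})$ equals $1$ in $B_{3r}$. Let $\{|t-t_0|\le2R\}\subset D$. Since $p\le0$ on $\supp\nabla\zeta$, for large $\tau$ we obtain
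\[
\tau^3\|e^{\tau p}\zeta Z(t)\|\le c_1\|e^{\tau p}\zeta Z_{tt}(t)\|+c_1,\qquad|t-t_0|\le2R .
\]
Put $M(\sigma)=\sup_{|t-t_0|\le\sigma}\|e^{\tau p}\zeta Z(t)\|$ and $\eta=2\sqrt{c_1}\,\tau^{-3/2}$. Cauchy's estimate for $Z_{tt}$ gives $M(\sigma)\le\frac12M(\sigma+\eta)+1$ whenever $\sigma+\eta\le2R$. By iteration,
\[
M(R)\le2^{-\lfloor R/\eta\rfloor}M(2R)+2\le c\exp\big(\tau/r-c_2\tau^{3/2}\big)+2,\qquad c_2>0 .
\]
So $M(R)$ stays bounded as $\tau\to\infty$. Hence $Z(t)=0$ where $p>0$, that is, in $B_{3r}$. This holds for $|t-t_0|\le R$, and so for all $t\in D$.
\end{proof}

Near a smooth $\Gamma$ we use as coordinates the arc length $s$ and the distance $d$ to $\Gamma$. We denote the curvature by $\kappa(s)$.

\begin{lemma}\label{L:edge}
Let $\gamma\subset\Gamma$ be an open arc on which $\kappa\ne0$, and let $\omega_0=\{s\in\gamma,\ 0<d<d_0\}$ with small $d_0$. Let $z\in H_0^2(\Omega)$ be biharmonic and not identically zero in $\omega_0$. Let $u\in C^2(\Ob)$ satisfy $u=0$ on $\gamma$ and $[z,u]=0$ in $\omega_0$. Then $\nabla u$ and $D^2u$ vanish on a subarc of $\gamma$. If $\kappa>0$, then $u$ vanishes in a neighbourhood in $\Ob$ of some point of $\gamma$.
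\end{lemma}

\begin{proof}
By boundary regularity, $z$ is smooth up to $\gamma$. If $z_{dd}=z_{ddd}=0$ on $\gamma$, then the extension of $z$ by zero across $\gamma$ is biharmonic, hence analytic, and so $z=0$ in $\omega_0$. This is excluded. Therefore, near some point of $\gamma$, which we take as $s=0$,
\[
z=d^{\,n}\zeta(s,d),\qquad n\in\{2,3\},\qquad\zeta\text{ smooth},\quad\zeta\ne0 .
\]
Put $J=1-\kappa d$. The normal, mixed and tangential entries of the Hessian of a function $f$ are
\[
f_{dd},\qquad(J^{-1}f_s)_d,\qquad J^{-1}(J^{-1}f_s)_s-\kappa J^{-1}f_d .
\]
For $f=z$ they equal
\[
d^{\,n-2}\big(n(n-1)\zeta+O(d)\big),\qquad O(d^{\,n-1}),\qquad-d^{\,n-1}\big(n\kappa\zeta+O(d)\big),
\]
where $O(d^k)$ stands for $d^k$ times a smooth function. In $[z,u]$, the tangential entry of $z$ multiplies $u_{dd}$. Dividing $[z,u]=0$ by this entry and multiplying by $d$, we get
\begin{equation}\label{keld}
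d\,u_{dd}+(n-1)u_d-a\,u_{ss}+d\,(b_1u_{sd}+b_2u_d+b_3u_s)=0,
\end{equation}
with smooth coefficients and $a=(n-1)/\kappa+O(d)$.

Setting $d=0$ in \eqref{keld} gives $u_d=0$ on the boundary. Hence $u_s=u_{ss}=u_{sd}=0$ there as well, and $|u|\le cd^2$. Next, divide \eqref{keld} by $d$ and integrate against a test function of $s$. We integrate by parts twice in the term $au_{ss}$ and let $d\to0$. This gives $nu_{dd}=0$ on the boundary, which proves the first claim.

Now let $\kappa>0$, so that $a>0$. With $d=r^2/4$, equation \eqref{keld} becomes
\[
u_{rr}+\frac{2n-3}{r}u_r-au_{ss}+\frac r2(b_1u_{sr}+b_2u_r)+\frac{r^2}4b_3u_s=0 .
\]
Multiply by $2u_r$ and put $e=u_r^2+au_s^2$. The singular term is nonnegative, so
\[
\partial_re+\partial_s\Big(\frac r2b_1u_r^2-2au_ru_s\Big)\le ce .
\]
The expression in parentheses is bounded in modulus by $Ke$ for some $K$. Hence, for small $\delta$, the function $E(r)=\int_{|s|<\delta-Kr}e\,ds$ satisfies $E'\le cE$ and $E(0)=0$. So $u=0$ in $\{|s|<\delta-Kr\}$.
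\end{proof}

We can now finish the proof of Theorem \ref{T:uc}. Let $\alpha u_t=0$ in $Q_T$.

\textbf{Case (a).} By Lemma \ref{L:an}(ii), $u_t$ is real analytic in the connected set $Q_T$. It vanishes on a set of positive measure, so $u_t=0$.

\textbf{Case (b).} Suppose that $u$ is not stationary. After shrinking $\gamma$, we have $\alpha>0$ a.e. in a set $\omega_0$ as in Lemma \ref{L:edge}. By Lemma \ref{L:an}(i), $u(t)\in H^4(\Omega)\subset C^2(\Ob)$, and we may differentiate \eqref{sys}:
\begin{equation}\label{dsys}
\Delta^2u_t=-u_{ttt}+[v+F_0,u_t]+[v_t,u],\qquad\Delta^2v_t=-2[u,u_t].
\end{equation}
If $v_t$ vanished in $(0,T)\times\omega_0$, then Lemma \ref{L:loc}, applied to $Z=(u_t,v_t)$ in a small disc about each $t_0$, would give $u_t=0$. So $z=v_t(t_1)$ is not identically zero in $\omega_0$ for some $t_1\in(0,T)$. Since $u$ is independent of $t$ in $\omega_0$, \eqref{dsys} gives
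\begin{equation}\label{zz}
z\not\equiv0,\qquad\Delta^2z=0,\qquad[z,u]=0\qquad\text{in }\omega_0 .
\end{equation}
So far we have used neither the sign of the curvature nor the condition on $h$.

By Lemma \ref{L:edge}, $u$ vanishes for all $t$ near some point of $\gamma$. By \eqref{vk}, so does $h$. This contradicts $\gamma\subset\supp h$. If instead $h=0$, then Lemma \ref{L:loc} applies to $Z=u$ and gives $u=0$, which is again a contradiction.

\textbf{Case (c).} For $j,l\in\mathbb N$, let $K_{jl}$ be the set of pairs $(h,F_0)$ for which some solution satisfies
\[
\|U(0)\|_\HH\le l,\qquad\alpha u_t=0\ \text{ in }Q_{1/j},\qquad\|u(1/j)-u(0)\|\ge1/l .
\]
By a shift in time, every pair for which (UC) fails belongs to some $K_{jl}$. Each $K_{jl}$ is closed, by Lemma \ref{L:weak}(ii). By case (a) it contains no pair of polynomials, so it is nowhere dense. Baire's theorem completes the proof. \qed

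\section{Proof of Theorems 2.3 and 2.4}

The first three results of this section do not use (UC).

\begin{lemma}\label{L:ps}
If $\{\varphi_k\}$ is bounded in $\HH$ and $\Phi(\varphi_k)-\Phi(S(1)\varphi_k)\to0$, then $\{\varphi_k\}$ is relatively compact in $\HH$.
\end{lemma}

\begin{proof}
Let $\varphi_k\rightharpoonup\varphi$ along a subsequence. Let $u_k$ and $u$ be the corresponding solutions, and put $w_k=u_k-u$. By Lemma \ref{L:weak}, $W_k(t)\rightharpoonup0$. By \eqref{energy}, $\sqrt\alpha\,u_{kt}\to0$ in $L^2(Q_1)$. Hence $\alpha u_t=0$ and $\sqrt\alpha\,w_{kt}\to0$. The functions $w_k$ satisfy the equation of Theorem \ref{T:prop} with
\[
F=v(u)+F_0,\qquad r_k=-\alpha w_{kt}+[2v(u,w_k)+v(w_k),u_k].
\]
Condition \eqref{rk} follows from Lemma \ref{L:airy} and dominated convergence. Therefore $\varphi_k\to\varphi$.
\end{proof}

We now prove asymptotic compactness by a variant of the energy method of Ball \cite{Ba}.

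\begin{theorem}\label{T:ac}
If $\{\varphi_k\}$ is bounded in $\HH$ and $t_k\to\infty$, then $\{S(t_k)\varphi_k\}$ has a subsequence that converges in $\HH$.
\end{theorem}

\begin{proof}
By a diagonal argument we may assume that, for each integer $j\ge0$,
\[
S(t_k-j)\varphi_k\rightharpoonup\xi_j,\qquad\Phi(S(t_k-j)\varphi_k)\to\Phi_j\qquad\text{as }k\to\infty .
\]
By Lemma \ref{L:weak}, $S(1)\xi_j=\xi_{j-1}$ and
\[
\delta_j:=\Phi_j-\Phi(\xi_j)=\tfrac12\lim_{k\to\infty}\|S(t_k-j)\varphi_k-\xi_j\|_\HH^2 .
\]
The dissipation integral in \eqref{energy} is weakly lower semicontinuous. Hence
\[
\Phi_j-\Phi_{j-1}\ge\Phi(\xi_j)-\Phi(\xi_{j-1})\ge0 .
\]
So $\delta_j$ is nondecreasing. Since $\{\Phi_j\}$ is bounded, both differences tend to zero as $j\to\infty$. Choose $k_j$ so large that $\eta_j=S(t_{k_j}-j)\varphi_{k_j}$ satisfies
\[
\Phi(\eta_j)-\Phi(S(1)\eta_j)\to0,\qquad P_j(\eta_j-\xi_j)\to0,\qquad\tfrac12\|\eta_j-\xi_j\|_\HH^2-\delta_j\to0 .
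\]
By Lemma \ref{L:ps}, both $\{\eta_j\}$ and $\{\xi_j\}$ are relatively compact. Their difference tends to zero weakly, and hence strongly. Thus $\delta_0\le\delta_j\to0$, which means that $S(t_k)\varphi_k\to\xi_0$.
\end{proof}

The next proof establishes an estimate of the quasi-stability type used in \cite{CL,GLW}.

\begin{lemma}\label{L:dim}
Let $\mathcal A\subset\HH$ be compact, with $S(t)\mathcal A=\mathcal A$ for all $t\ge0$. Then $\mathcal A$ has finite fractal dimension and is bounded in $H^4(\Omega)\times H^2(\Omega)$.
\end{lemma}

\begin{proof}
We claim that, for some $m$ and all $\varphi,\tilde\varphi\in\mathcal A$,
\begin{equation}\label{qs}
\|S(1)\varphi-S(1)\tilde\varphi\|_\HH\le\big(1-\tfrac1m\big)\|\varphi-\tilde\varphi\|_\HH+m\|P_m(\varphi-\tilde\varphi)\|_\HH .
\end{equation}
Suppose that $\varphi_m,\tilde\varphi_m$ violate \eqref{qs} for each $m$. Along a subsequence, the corresponding solutions $U_m,\tilde U_m$ converge in $C([0,1];\HH)$ to some $U,\tilde U$. The functions $w_m=(u_m-\tilde u_m)/\|\varphi_m-\tilde\varphi_m\|_\HH$ have bounded energy and satisfy
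\[
w_{mtt}+Aw_m+\alpha w_{mt}=[F,w_m]+[v(u+\tilde u,w_m),\tilde u]+e_m .
\]
Here $F=v(u)+F_0$ and $\|e_m(t)\|\le o(1)\|W_m(t)\|_\HH$. The failure of \eqref{qs} gives $P_mW_m(0)\to0$ and $\liminf\|W_m(1)\|_\HH\ge1$. Hence $W_m(t)\rightharpoonup0$ for every $t$, and the second bracket tends to zero in $L^2(Q_1)$ by Lemma \ref{L:airy}. Consequently
\[
\tfrac12\|W_m(1)\|_\HH^2-\tfrac12+\|\sqrt\alpha\,w_{mt}\|^2_{L^2(Q_1)}=\int_0^1([F,w_m],w_{mt})dt+o(1).
\]
The last integral tends to zero. For $F\in C^1([0,1];C^2(\Ob))$ this follows from
\[
2([F,w],w_t)=\tfrac d{dt}([F,w],w)-([F_t,w],w),
\]
and the general case follows by uniform approximation. Thus $\sqrt\alpha\,w_{mt}\to0$. Theorem \ref{T:prop} gives $W_m(0)\to0$, a contradiction. This proves \eqref{qs}.

Since $P_m$ has finite rank, there is $N$ with the following property: every subset of $\mathcal A$ of diameter at most $r$ is a union of $N$ sets whose images under $P_m$ have diameter at most $r/(2m^2)$. By \eqref{qs}, their images under $S(1)$ have diameter at most $qr$, where $q=1-\frac1{2m}$. So $\mathcal A$ is covered by $N^k$ sets of diameter at most $q^k\operatorname{diam}\mathcal A$ for every $k$, and its fractal dimension is finite.

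Finally, every point of $\mathcal A$ lies on a complete trajectory $U$ in $\mathcal A$. By \eqref{qs} and \eqref{vk},
\[
\sup_{t\in\R}\|U(t+s)-U(t)\|_\HH\le m^2\sup_{t\in\R}\|P_m(U(t+s)-U(t))\|_\HH\le c|s| .
\]
So $(u_t,u_{tt})$ is bounded in $\HH$, and \eqref{vk} bounds $Au$ in $L^2(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:attr}]
By (UC) and \eqref{energy}, $\Phi$ is a strict Lyapunov function, and it is bounded on bounded sets. Its sublevel sets and $\mathcal N$ are bounded, by Lemma \ref{L:weak}. The semigroup is asymptotically compact, by Theorem \ref{T:ac}. Under these conditions, \cite[Corollary 7.5.7]{CL} gives a compact global attractor $\mathcal A=\mathcal M^u(\mathcal N)$. Lemma \ref{L:dim} applies to it.

(i) Let $U$ be a trajectory. Its $\omega$-limit set is a nonempty subset of $\mathcal N$. Let $\varphi_*=(u_*,0)$ be a point of this set. For $\varphi=(u_0,u_1)\in\HH$ put
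\[
\mathcal K(\varphi)=\big(\sqrt\alpha\,u_0,\mathcal O_1(\varphi)\big),\qquad\mathcal D(\varphi)=\|\mathcal O_2(\varphi)\|_{L^2(Q_2)}.
\]
If $\mathcal K'(\varphi_*)\xi=0$, then the solution of \eqref{lin} with $u=u_*$ satisfies $\alpha w=0$ in $Q_1$. So $w=0$ by Lemma \ref{L:an}(iii). Thus $\mathcal K'(\varphi_*)$ is injective, and by Lemma \ref{L:obs} it is bounded below. It follows that
\[
\|\varphi-\tilde\varphi\|_\HH\le c\|\mathcal K(\varphi)-\mathcal K(\tilde\varphi)\|_{L^2(\Omega)\times L^2(Q_1)}
\]
for $\varphi,\tilde\varphi$ near $\varphi_*$. For $\tilde\varphi=S(s)\varphi$ with $0\le s\le1$, the last norm is at most $3\mathcal D(\varphi)$. Using also the Lipschitz continuity of $S(1)$, we get, for $\varphi$ near $\varphi_*$,
\begin{equation}\label{move}
\sup_{0\le s\le2}\|S(s)\varphi-\varphi\|_\HH\le c\mathcal D(\varphi).
\end{equation}
For the solution with data $\varphi$, integrate $u_t$ and the equation $u_{tt}+\alpha u_t+\Pi'(u)=0$ over $(0,1)$. By \eqref{move}, this gives
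\[
\|u_1\|+\|\Pi'(u_0)\|_{V'}\le c\mathcal D(\varphi).
\]

The functional $\Pi$ is analytic on $V$, and $\Pi''(u_*):V\to V'$ is a compact perturbation of the isomorphism $A$. For such functionals the \L ojasiewicz--Simon inequality holds \cite{Chi}: there is $\vartheta\in(0,\frac12]$ such that $|\Pi(u_0)-\Pi(u_*)|^{1-\vartheta}\le c\|\Pi'(u_0)\|_{V'}$ near $u_*$. Hence, in a neighbourhood $\mathcal U$ of $\varphi_*$, we have \eqref{move} and
\[
|\Phi(\varphi)-\Phi(\varphi_*)|^{1-\vartheta}\le c\mathcal D(\varphi).
\]
Put $\varphi_j=U(t_0+2j)$ and $H_j=\Phi(\varphi_j)-\Phi(\varphi_*)\ge0$. Then $H_j-H_{j+1}=\mathcal D(\varphi_j)^2$. By concavity, $\mathcal D(\varphi_j)\le c(H_j^\vartheta-H_{j+1}^\vartheta)$ whenever $\varphi_j\in\mathcal U$. If $U(t_0)$ is close enough to $\varphi_*$, then \eqref{move} and induction show that all $\varphi_j$ lie in $\mathcal U$, and that
\[
\|U(t)-U(t_0)\|_\HH\le cH_0^\vartheta,\qquad t\ge t_0 .
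\]
Since $U(t_0)$ can be taken arbitrarily close to $\varphi_*$, we conclude that $U(t)\to\varphi_*$.

(ii) Here $\mathcal N=\{0\}$ and $\Phi\ge\frac12\|\cdot\|^2_\HH$, so $\mathcal A=\{0\}$. If $\mathcal O_1'(0)\xi=0$, then Lemma \ref{L:an}(iii) gives $w_t=0$, hence $Aw=0$ and $\xi=0$. By Lemma \ref{L:obs}, $\mathcal O_1'(0)$ is bounded below. The energy equality for \eqref{lin} with $u=0$ reads
\[
\|W(1)\|_\HH^2=\|\xi\|_\HH^2-2\|\mathcal O_1'(0)\xi\|_{L^2(Q_1)}^2 .
\]
So the derivative of $S(1)$ at zero has norm less than $1$. Hence $\|S(1)\varphi\|_\HH\le e^{-\beta}\|\varphi\|_\HH$ in a small ball about zero, for some $\beta>0$. Every bounded set enters this ball in finite time. Together with the Lipschitz estimate of Theorem 2.1, this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:all}]
An asymptotically compact, point dissipative semigroup for which orbits of bounded sets are bounded has a compact global attractor \cite[Theorem 3.4.6]{Ha}. By Theorem \ref{T:ac} and Lemmas \ref{L:weak} and \ref{L:dim}, it suffices to bound $\Phi$ uniformly on the $\omega$-limit sets of points. The energy is constant on each such set, and $\mathcal N$ is bounded. So we need only bound the energy of a nonstationary solution with $\alpha u_t=0$ for all $t>0$.

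For such a solution, \eqref{zz} holds near every short arc of $\Gamma$. The points where $\kappa\ne0$ are dense in $\Gamma$. By Lemma \ref{L:edge} and continuity, $\nabla u$ and $D^2u$ vanish on all of $\Gamma$. Hence $u(t)\in H^4(\Omega)\cap H_0^3(\Omega)$ for $t>0$. Multiplying \eqref{vk} by $x\cdot\nabla u\in H_0^2(\Omega)$, we get
\[
\frac d{dt}(u_t,x\cdot\nabla u)+\|U\|_\HH^2=(v,[u,x\cdot\nabla u])+([F_0,u]+h,x\cdot\nabla u),
\]
where $v=v(u)$. We have $2[u,x\cdot\nabla u]=x\cdot\nabla[u,u]+4[u,u]$. Therefore, integrating by parts,
\begin{align*}
(v,[u,x\cdot\nabla u])&=\tfrac12(\Delta^2v,x\cdot\nabla v)-\|\Delta v\|^2\\
&=-\tfrac12\|\Delta v\|^2-\tfrac14\int_\Gamma(x\cdot\nu)|\Delta v|^2ds\le-\tfrac12\|\Delta v\|^2 .
\end{align*}
By the definition of $\Phi$, Young's inequality and \eqref{coer},
\[
\frac d{dt}(u_t,x\cdot\nabla u)+\Phi(U)\le-\tfrac14\big(\|\Delta u\|^2+\|\Delta v\|^2\big)+c\big(1+\|u\|_{H^1(\Omega)}^2\big)\le c_0,
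\]
where $c_0$ depends only on $\Omega$, $h$ and $F_0$. Here $\Phi(U)$ is constant and $(u_t,x\cdot\nabla u)$ is bounded. Averaging over a long time interval gives $\Phi(U)\le c_0$, which completes the proof.
\end{proof}

\end{document}
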